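# A short deterministic 3-approximation of min-diameter in near-linear time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kirkpatrick (2026) gave a randomized near-linear-time 3-approximation for the min-diameter of a directed graph. We give a much shorter proof, with a deterministic algorithm. The algorithm chooses one shortest path in each strongly connected component and then bisects the concatenation of these paths. Its only graph subroutines are Dijkstra's algorithm and the computation of strongly connected components.

## 1. Introduction

Let $G=(V,E)$ be a directed graph with $n\ge2$ vertices, $m$ edges and edge weights in $\{0,1,\dots,W\}$, where $W\ge 1$. Let $d(u,v)\in[0,\infty]$ be the distance from $u$ to $v$. The *min-distance* and the *min-diameter* are
$$d_{\min}(u,v)=\min\{d(u,v),\,d(v,u)\},\qquad D=\max_{u,v\in V}d_{\min}(u,v).$$

### Previous results

Abboud, Vassilevska Williams and Wang [1] introduced the problem and gave a near-linear-time 2-approximation for acyclic graphs. For general graphs the known bounds are as follows.

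| Factor | Time | Source |
|---|---|---|
| $4k-1$, for integers $k\ge1$ | $\tilde O(mn^{1/(k+1)})$ | Dalirrooyfard et al. [4] |
| $4$ | $\tilde O(m)$ | Chechik and Zhang [3] |
| $3$ | $\tilde O(m)$ | Kirkpatrick [6] |

Both of the known 3-approximations are randomized. Under the Strong Exponential Time Hypothesis, no constant factor below 2 is achievable in time $O(m^{2-\varepsilon})$ [1], even in unweighted graphs [2].

### What is new

**Theorem 1.** *A deterministic algorithm finds vertices $u,v$ with $D/3\le d_{\min}(u,v)\le D$, together with their min-distance, in time*
$$O\big((m+n\log n)\,\log^2 n\,\log(nW)\big).$$

We may assume $m\ge n-1$, since otherwise the graph is disconnected and $D=\infty$. Under the usual convention of polynomially bounded weights [2, 4], the running time is therefore $\tilde O(m)$. The factor $\log(nW)$ comes from a binary search over a threshold, which [6] also performs. So Theorem 1 implies the main theorem of [6] (Theorem 1.1 there) and removes its randomness.

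The main contribution is the simpler proof. The only earlier proof that I know of, the one in [6], has four ingredients:

- a recursion on random balanced partitions;
- $\Theta(\log n)$ nested layers of padding, carried through the recursion;
- a second randomized algorithm, built on a sampling lemma from girth approximation, for the case where two subproblems overlap heavily;
- a restart procedure, with a disjointness argument to bound the number of restarts.

We need none of these. Our subproblems are intervals of one fixed vertex order, and each vertex lies in at most five of them at each depth.

We use two standard algorithms as black boxes. Strongly connected components, in topological order, can be computed in time $O(m+n)$ [10]. Dijkstra's algorithm computes shortest paths from or to a vertex, or a set of vertices, in time $O(m+n\log n)$ [5].

### The idea and its sources

Fix a threshold $r$ and suppose that $d_{\min}(s,t)>3r$. We want to find any pair at min-distance more than $r$. It suffices to find a vertex that forms such a pair with $s$ or $t$. Every other vertex is of one of two types: either both $s$ and $t$ reach it within distance $r$, or it reaches both within distance $r$. A vertex of the first type cannot reach a vertex of the second type within distance $r$. These two observations are Kirkpatrick's [6], and we reprove them below.

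Delete the edges longer than $r$, and suppose for the moment that the graph remains strongly connected. We compute a vertex $x$ that reaches every vertex within $2r$, and a vertex $y$ that every vertex reaches within $2r$. Then $y$ is not of the second type and $x$ is not of the first. Hence **every path from $y$ to $x$ contains a vertex of neither type**. We only have to search one shortest path, and bisection does this cheaply.

The bisection follows the divide-and-conquer for acyclic graphs in [1]. Enlarging a subproblem so that it keeps all short paths is the padding idea of [3]. The vertex $x$ is the analogue of a *king* in a tournament [7]. Finding a king by discarding out-neighbourhoods is a classical method; see [8, 9].

## 2. Reduction to a threshold test

Fix an integer $r\ge0$. Write $u\to v$ if $d(u,v)\le r$; in particular $v\to v$. Call a pair $u,v$ **far** if neither $u\to v$ nor $v\to u$, that is, if $d_{\min}(u,v)>r$.

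**Proposition 2.** *Given $r$, a deterministic algorithm running in time $O((m+n\log n)\log^2n)$ either outputs a far pair or correctly reports that $D\le3r$.*

*Proof of Theorem 1 from Proposition 2.* First test $r=nW$. A far pair for this threshold has infinite min-distance, and we output it.

Otherwise we maintain integers $\ell<\ell'$ with $D\le3\ell'$, and a pair with min-distance greater than $\ell$. Start with $\ell=-1$, $\ell'=nW$ and any pair. While $\ell'>\ell+1$, test $r=\lfloor(\ell+\ell')/2\rfloor$. If the test gives a far pair, store it and set $\ell=r$. If not, set $\ell'=r$.

After $O(\log(nW))$ tests we have $\ell'=\ell+1$. Distances are integers, so the stored pair has min-distance at least $\ell'\ge D/3$. Two Dijkstra runs compute this min-distance. ∎

The rest of the paper proves Proposition 2. **Delete all edges of weight greater than $r$.** This leaves the relation $\to$ unchanged and cannot decrease $D$, so it suffices to treat the resulting graph. From now on $G$, $d$ and $D$ refer to that graph. Every edge $(u,v)$ now satisfies $u\to v$.

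## 3. Finding a king

**Lemma 3.** *Let $K$ be a strongly connected component. With $O(\log^2n)$ Dijkstra runs in $G[K]$, we can find either a far pair or a vertex $x\in K$ with $d(x,v)\le2r$ for all $v\in K$.*

*Proof.* Distances between vertices of $K$ are the same in $G[K]$ as in $G$. Say that a set $X\subseteq K$ *covers* $v\in K$ if $z\to v$ for some $z\in X$. One Dijkstra run from $X$ finds all the vertices it covers. Start with $U=K$ and repeat the following round.

1. Set $X=U$. While $|X|>1$ and $X$ covers all of $U$, split $X$ into two halves, as equal in size as possible, and replace $X$ by the half that covers more of $U$. Break ties arbitrarily.
2. If $X$ still covers all of $U$, then $X$ is a single vertex $x$, and we stop. Otherwise delete from $U$ the vertices covered by $X$.

If a set covers all of $U$, one of its halves covers at least half of $U$. So after step 1, $X$ covers at least half of $U$. Each round that does not stop therefore deletes at least half of $U$, but not all of it. Thus there are $O(\log n)$ rounds, each with $O(\log n)$ Dijkstra runs.

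Finally, run Dijkstra from and to $x$. If $x$ forms a far pair with some vertex of $K$, output that pair. Otherwise consider any $v\in K$. If $v$ is in the final set $U$, then $x\to v$. If not, $v$ was deleted in some round because $z\to v$ for some $z\in X$. Since $x$ survived that round, $z\not\to x$. The pair $x,z$ is not far, so $x\to z\to v$, and $d(x,v)\le2r$. ∎

## 4. The algorithm

The algorithm halts as soon as it finds a far pair.

**Step 1: one path per component.** Number the strongly connected components $K_1,\dots,K_q$ so that every edge between two components goes from the larger index to the smaller. Apply Lemma 3 to each $K_j$, both in $G$ and in $G$ with all edges reversed. This gives $x_j,y_j\in K_j$ with
$$d(x_j,v)\le2r\quad\text{and}\quad d(v,y_j)\le2r\qquad\text{for all }v\in K_j.\tag{1}$$
Let $P_j$ be a simple shortest path from $y_j$ to $x_j$; it lies in $K_j$. List the vertices of $P_1$, then those of $P_2$, and so on, as one sequence $p_1,\dots,p_N$, where $N\le n$.

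**Step 2: heights.** Give each vertex $v\in K_j$ the height
$$h(v)=j\,(nr+1)+d(y_j,v).$$
Put $h_i=h(p_i)$ for $1\le i\le N$, and set $h_0=-\infty$ and $h_{N+1}=+\infty$.

Since $0\le d(y_j,v)\le(n-1)r$, every height in a later component exceeds every height in an earlier one by more than $r$. Each $P_j$ is a shortest path from $y_j$, so $h_0\le h_1\le\dots\le h_{N+1}$. We also have
$$u\to v\ \Longrightarrow\ h(v)\le h(u)+r,\tag{2}$$
$$a<b\ \text{ and }\ h_b-h_a\le r\ \Longrightarrow\ 1\le a<b\le N\ \text{ and }\ p_a\to p_b.\tag{3}$$
Within a component, (2) is the triangle inequality. Otherwise $v$ lies in an earlier component than $u$, and $h(v)<h(u)$. In (3), both heights must be finite, and $p_a,p_b$ must lie on the same shortest path $P_j$. Hence $d(p_a,p_b)=h_b-h_a\le r$.

**Step 3: bisection.** Call $\mathrm{Search}(0,N+1)$, defined below. If it finds no far pair, report that $D\le3r$.

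> $\mathrm{Search}(a,b)$:
>
> 1. If $b=a+1$ or $h_b-h_a\le r$, return.
> 2. Let $c=\lfloor(a+b)/2\rfloor$, and let
> $$C=\{v: h_a-r\le h(v)\le h_b+r\},$$
> $$H=G\big[\{v: h_a-2r\le h(v)\le h_b+2r\}\big].$$
> 3. Run Dijkstra in $H$ from and to $p_c$. If some $v\in C$ has both $d_H(p_c,v)>r$ and $d_H(v,p_c)>r$, output the pair $p_c,v$ and halt.
> 4. Call $\mathrm{Search}(a,c)$ and $\mathrm{Search}(c,b)$.

## 5. Analysis

**Lemma 4.** *Every pair output by Search is far.*

*Proof.* Suppose $u,v\in C$ and $u\to v$. Every vertex $w$ on a shortest path from $u$ to $v$ satisfies $u\to w\to v$. By (2),
$$h_a-2r\le h(v)-r\le h(w)\le h(u)+r\le h_b+2r.$$
So the path lies in $H$, and $d_H(u,v)\le r$. Since $p_c\in C$, a pair output in line 3 is far in $G$. ∎

**Lemma 5.** *If $D>3r$, the algorithm outputs a pair.*

*Proof.* Fix $s,t$ with $d_{\min}(s,t)>3r$, and suppose that no pair is output. Call an index $i\in\{1,\dots,N\}$

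- *low* if $s\to p_i$ and $t\to p_i$;
- *high* if $p_i\to s$ and $p_i\to t$.

In addition, call $0$ low and $N+1$ high.

Consider a call $\mathrm{Search}(a,b)$ with $a$ low and $b$ high that gets past line 1. By (2), or trivially at an infinite endpoint, we have $s,t\in C$. Line 3 outputs nothing, so $p_c$ forms a far pair with neither $s$ nor $t$. Both $s\to p_c\to t$ and $t\to p_c\to s$ are impossible, so $c$ is low or high. Hence one of the two recursive calls again has a low left index and a high right index.

Starting from $\mathrm{Search}(0,N+1)$ and following such calls, we reach a low $a$ and a high $b$ for which line 1 returns. We claim that $1\le a<b\le N$ and $p_a\to p_b$. If $h_b-h_a\le r$, this is (3).

Otherwise $b=a+1$. Let $K_j$ be the component containing $s$. Write $P_j=(p_\alpha,\dots,p_\beta)$, so that $p_\alpha=y_j$ and $p_\beta=x_j$.

- We have $a<\beta$. No index above $\beta$ is low, because $s$ cannot reach a later component. If $\beta$ were low, (1) would give $d(t,s)\le d(t,x_j)+d(x_j,s)\le3r$.
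- We have $b>\alpha$. No index below $\alpha$ is high, because an earlier component cannot reach $s$. If $\alpha$ were high, (1) would give $d(s,t)\le d(s,y_j)+d(y_j,t)\le3r$.

As $b=a+1$, it follows that $\alpha\le a<b\le\beta$. So $(p_a,p_b)$ is an edge of $P_j$, which proves the claim.

Now $s\to p_a\to p_b\to t$. This gives $d(s,t)\le3r$, a contradiction. ∎

**Lemma 6.** *The algorithm runs in time $O((m+n\log n)\log^2n)$.*

*Proof.* Steps 1 and 2 use $O(\log^2n)$ Dijkstra runs in each of the disjoint graphs $G[K_j]$, which is within the bound.

The recursion in Step 3 has depth $O(\log n)$. Fix a depth, and consider the calls at that depth that get past line 1. Their intervals $[h_a,h_b]$ have disjoint interiors, and each has length greater than $r$. A vertex $v$ belongs to the graph $H$ of such a call only if $[h_a,h_b]$ meets
$$J=[h(v)-2r,\ h(v)+2r].$$
If six of the intervals met $J$, the middle four would lie inside $J$ and have total length greater than $4r$, which is impossible. So each vertex belongs to at most five of the graphs $H$ at this depth.

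Sort the vertices by height once. The vertex set of each $H$ is then a contiguous block, which we locate by binary search. We build $H$ by scanning the adjacency lists of that block. Each list is scanned at most five times per depth, so building and searching all the graphs at one depth takes time $O(m+n\log n)$. Step 3 therefore takes time $O((m+n\log n)\log n)$. ∎

By Lemmas 3 and 4, every pair that the algorithm outputs is far. By Lemma 5, the report $D\le3r$ is correct whenever it is made. Lemma 6 gives the running time. This proves Proposition 2, and with it Theorem 1.
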